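\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bCP{\mathbb C\mathbb P}
\def\bRP{\mathbb R\mathbb P}
\def\cO{\mathcal O}
\def\fg{\mathfrak g}
\def\fp{\mathfrak p}

\title{Proper holomorphic mappings between flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We determine the flag domains for which Alexander's theorem on proper self-mappings holds: every proper holomorphic mapping of a flag domain onto itself is an automorphism if and only if neither a disk nor a projective space is a direct factor of the domain. We also describe the proper holomorphic surjections between flag domains that carry only constant holomorphic functions. If the dimensions are equal and the target is irreducible and noncompact, such a mapping extends to an isomorphism of the ambient flag manifolds, with one exception in each dimension.
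\end{abstract}
\maketitle

\section{Introduction}

Alexander \cite{Ale77} proved in 1977 that the unit ball in $\bC^n$, $n\geq2$, has no proper holomorphic self-mappings besides its automorphisms. His theorem was carried over to irreducible bounded symmetric domains of higher rank by Tumanov, Henkin and Novikov (\cite{TH82}, \cite{HN84}; see also \cite{Tu02}), and the reducible case is treated in \cite{Seo18}. These domains are the Stein members of a much larger class, the {\it flag domains}, that is, the open orbits of real forms in complex flag manifolds \cite{Wol69}. The class also contains the period domains of Hodge theory, and it is natural to ask which of its members obey Alexander's theorem. For the compact ones, the answer is due to Paranjape and Srinivas \cite{PS89}; see also Hwang and Mok \cite{HM99}. Most flag domains are neither Stein nor compact, and here, as far as we know, only special cases have been settled. Baouendi and Huang \cite{BH05} treated the domains bounded by real hyperquadrics in projective space, and Ng \cite{Ng12} treated certain orbits of $SU(p,q)$ in Grassmannians. Hong and Ng \cite{HN21} proved an extension theorem for local biholomorphisms that preserve a real orbit, provided that the orbit is covered by suitable homogeneous subvarieties. For general flag domains, Huckleberry \cite{Huc13} determined the identity component of the automorphism group.

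In this paper we answer the question for all flag domains. Our starting point is Ebenfelt's degree theorem for proper mappings into $\ell$-concave quadric domains \cite{Ebe13}. In his proof, concavity makes the mapping rational (an idea of Ng \cite{Ng13}), and CR geometry at the boundary determines it up to some components that are locally arbitrary. Those components are then controlled globally: they would otherwise create an indeterminacy set defined by too few equations to stay outside the domain. We follow the same three steps. The boundary of a flag domain, however, is in general singular and holomorphically degenerate, and it may have high codimension or even be totally real, so the normal forms used in \cite{Ebe13} are not available.

Let us fix some terminology. Let $G$ be a simply connected complex semisimple Lie group, $P$ a parabolic subgroup, and $Z=G/P$ the corresponding flag manifold. Let $G_0\subset G$ be the connected subgroup whose Lie algebra is a given real form $\fg_0$ of $\fg$. A flag domain is an open $G_0$-orbit $D\subset Z$; we allow $D=Z$. The decomposition of $\fg_0$ into simple ideals splits $D$ and $Z$ into products, whose factors we call the {\it irreducible factors}. To each irreducible factor belongs either one simple factor of $G$ or, if the ideal is itself a complex Lie algebra, two. We may and do assume that every simple factor of $G$ acts nontrivially on $Z$. (If only one of two such factors acts nontrivially, the irreducible factor of $D$ is compact, and we regard it as an orbit of a compact real form.) An {\it equivariant fibration} is a projection $G/P\to G/Q$ with $P\subset Q$. We write $\cO(D)$ for the ring of holomorphic functions on $D$.

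\begin{example} Bounded symmetric domains and the $\ell$-concave quadric domains of \cite{Ebe13} are flag domains. So is the period domain of K3 surfaces,
$$
\{[z]\in\bCP^{21}\colon q(z,z)=0,\ q(z,\bar z)>0\},
$$
where $q$ is a real symmetric bilinear form of signature $(3,19)$. It has $\cO(D)=\bC$.
\end{example}

\begin{example}\label{ex:double} Let $m\geq2$, and let $Q^m\subset\bCP^{m+1}$ be the complex quadric $y^2=x_0^2+\ldots+x_m^2$. Its real points form a sphere $S^m$. The sets $Q^m\setminus S^m$ and $\bCP^m\setminus\bRP^m$ are flag domains for $\mathfrak{so}(m+1,1)$ and $\mathfrak{sl}(m+1,\bR)$, respectively. Since $y$ is real whenever $x$ is, the branched double covering
\begin{equation}\label{e:double}
Q^m\to\bCP^m,\qquad [y:x]\mapsto[x],
\end{equation}
restricts to a proper mapping of $Q^m\setminus S^m$ onto $\bCP^m\setminus\bRP^m$.
\end{example}

Our main results are the following two theorems. No regularity at the boundary is assumed.

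\begin{theorem}\label{thm:self} For a flag domain $D$, the following are equivalent:
\smallskip

\noindent{\rm (i)} Every proper holomorphic mapping of $D$ onto itself is an automorphism.
\smallskip

\noindent{\rm (ii)} $D$ is not biholomorphic to a product $E\times D_1$, where $E$ is the unit disk or $\bCP^k$, $k\geq1$, and $D_1$ is a flag domain or a point.
\end{theorem}

\begin{theorem}\label{thm:main} Let $D\subset Z$ and $D'\subset Z'$ be flag domains with $\cO(D)=\bC$, and let $D'_i\subset Z'_i$, $i=1,\ldots,r$, be the irreducible factors of $D'$. Every proper holomorphic surjection $f\colon D\to D'$ extends to a holomorphic mapping $Z\to Z'$ of the form
$$
f=(f_1\times\ldots\times f_r)\circ\pi,
$$
where $\pi\colon Z\to Z_1\times\ldots\times Z_r$ is an equivariant fibration and the $f_i\colon Z_i\to Z'_i$ are finite surjections of flag manifolds. Each $f_i$ is biholomorphic, unless
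\smallskip

\noindent{\rm (a)} $D'_i=Z'_i$ and $b_2(Z'_i)=1$, or
\smallskip

\noindent{\rm (b)} up to isomorphisms, $D'_i=\bCP^m\setminus\bRP^m$ and $f_i$ is the mapping \eqref{e:double}.
\end{theorem}

In particular, if $D'$ is irreducible and noncompact and $\dim D=\dim D'$, then $f$ is either the restriction of an isomorphism $Z\to Z'$ or the mapping in Example \ref{ex:double}.

\begin{remark} Flag domains usually contain compact subvarieties, so surjectivity does not follow from properness. For instance, let $D$ consist of the flags $V_1\subset V_3\subset\bC^5$ with $|z_1|^2+\ldots+|z_4|^2-|z_5|^2$ positive definite on $V_3$, and let $\omega=dz_1\wedge dz_2+dz_3\wedge dz_4$. Then $(V_1,V_3)\mapsto(\ker\omega|_{V_3},V_3)$ is a proper self-mapping that is not surjective. If $\cO(D)=\bC$ and $b_2(Z)=1$, however, every nonconstant proper self-mapping is finite, and hence surjective, by the first paragraph of the proof of Theorem \ref{thm:main}. Thus, every proper holomorphic self-mapping of the K3 period domain is an automorphism.
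\end{remark}

The boundary of $D'$ only gives information about the composition of $f$ with a certain equivariant fibration, whose fibers over the image of $D'$ lie entirely in $D'$. The fiber directions play the role of the locally arbitrary components in \cite{Ebe13}. They are handled by the following proposition, which is our version of Ebenfelt's indeterminacy argument. It involves no real form.

\begin{proposition}\label{prop:main} Let $\pi\colon Z\to X$ and $\pi'\colon Z'\to X'$ be equivariant fibrations of flag manifolds whose fibers have the same dimension. Let $f\colon Z\dashrightarrow Z'$ be rational and $h\colon X\to X'$ holomorphic, with $\pi'\circ f=h\circ\pi$. Assume that $f$ is holomorphic with finite fibers on $\pi^{-1}(W)$, where $W\subset X$ is a domain with $\cO(W)=\bC$. Then $f$ is holomorphic on $Z$.
\end{proposition}

Section \ref{s:lemmas} contains the rationality statement and the analysis of the boundary. The proposition and the theorems are proved in Section \ref{s:proofs}.

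\section{Four Lemmas}\label{s:lemmas}

We first recall some standard facts. Fix a Borel subgroup of $G$. For a set $I$ of simple roots, let $P_I$ be the standard parabolic subgroup whose Levi factor has the simple roots outside $I$, and put $Z_I:=G/P_I$. We write $Z=Z_S$. For $I\subset S$, we denote the projection $Z\to Z_I$ by $\pi_I$ and put $D_I:=\pi_I(D)$. We say that $I$ {\it meets} a simple factor of $G$ if it contains a root of that factor.
\smallskip

\noindent{\bf (A)} The subgroups containing $P_S$ are the $P_I$, $I\subset S$, and the $G$-invariant foliations of $Z$ are those defined by the $\pi_I$. The groups $P_I$ and $P_J$ generate $P_{I\cap J}$.
\smallskip

\noindent{\bf (B)} $Z_{I\cup J}$ is the closed $G$-orbit in $Z_I\times Z_J$. It is the whole product if and only if no simple factor is met by both $I$ and $J$.
\smallskip

\noindent{\bf (C)} Line bundles on $Z$ are homogeneous. A line bundle with a nonzero section is the pullback of a very ample bundle on some $Z_I$, and its sections are pullbacks as well. Hence, a holomorphic mapping from $Z$ to a projective variety is some $\pi_I$ followed by a finite mapping.
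\smallskip

\noindent{\bf (D)} (See \cite{Wol69}.) $G_0$ has finitely many orbits in $Z$, all locally closed. Exactly one is closed, and it lies in the closure of every orbit. Let $\sigma$ be the conjugation of $G$ with respect to $G_0$. If $P$ is the stabilizer of $p\in Z$, then the real codimension of $G_0p$ equals the complex codimension of $\fp+\sigma\fp$ in $\fg$. Every orbit is a generic submanifold, so no open piece of it lies in a proper subvariety of $Z$. The orbit $G_0p$ is totally real if and only if $\sigma P=P$, and it is then the closed orbit.
\smallskip

The group $\sigma P_I$ is conjugate to $P_{\bar I}$ for an involution $\alpha\mapsto\bar\alpha$ of the simple roots. Applying $\sigma$ to stabilizers gives antiholomorphic bijections $Z_I\to Z_{\bar I}$, $z\mapsto\bar z$, which commute with $G_0$ and with the projections. A dimension count shows that $z\mapsto(z,\bar z)$ embeds $G_0p$ as a maximally totally real submanifold of the $G$-orbit of $(p,\bar p)$.

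We shall also use the following dichotomy (\cite{Wol69}, \cite{HHL19}).
\smallskip

\noindent{\bf (E)} If $D$ is irreducible and $\cO(D)\neq\bC$, then $D$ is biholomorphic to the product of a bounded symmetric domain and a flag manifold (possibly a point). If $D$ is irreducible and $\cO(D)=\bC$, then $D$ is pseudoconcave in the sense of Andreotti.
\smallskip

The first lemma, which is probably known to experts, replaces the Hartogs argument of \cite{Ng13} and \cite{Ebe13}.

\begin{lemma}\label{lem:rat} If $D\subset Z$ is a flag domain with $\cO(D)=\bC$, then every meromorphic function on $D$ is the restriction of a rational function on $Z$.
\end{lemma}

\begin{proof} A holomorphic function on a polydisk that is rational in each variable separately is rational, so we may assume that $D$ is irreducible. By {\bf (E)} and Andreotti's theorem \cite{And63}, the field $K$ of meromorphic functions on $D$ is finitely generated, of transcendence degree at most $\dim D$. It is therefore a finite extension of $\bC(Z)$. Let $\hat Z\to Z$ be the normalization of $Z$ in $K$. Every element of $G_0$ acts on $K$, and so lifts to $\hat Z$. The branch locus of $\hat Z\to Z$ is thus a $G_0$-invariant proper subvariety, and it is empty by {\bf (D)}. Since $Z$ is simply connected, $\hat Z=Z$.
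\end{proof}

We call a germ of a holomorphic vector field on a flag manifold {\it global} if it extends holomorphically to the whole manifold. The proof of the next lemma uses the propagation of jets along chains of Segre varieties, due to Baouendi, Ebenfelt and Rothschild \cite{BER98}. For related statements, see \cite{Fel07}, \cite{AMN10} and \cite{HN21}.

\begin{lemma}\label{lem:fields} Let $P_1,P_2$ be parabolic subgroups of $G$, let $x_j\in G/P_j$ be the base points, and let $M$ be the $G$-orbit of $(x_1,x_2)$. Let $A$ be the Zariski closure of $P_1P_2$ in $G$, and put
$$
Q_1:=\{g\colon gA=A\}\supset P_1,\qquad Q_2:=\{g\colon Ag=A\}\supset P_2.
$$
Let $Y_j$ be germs of holomorphic vector fields at $x_j$ such that $(Y_1,Y_2)$ is tangent to $M$. Then $Y_1$ projects to $G/Q_1$. The projection is global if $P_1$ and $P_2$ generate $G$, and also if $Y_2$ is global.
\end{lemma}

\begin{proof} For $z\in G/P_1$, the fiber $M_z:=\{w\colon(z,w)\in M\}$ is a connected manifold. Put
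$$
N_z:=\{v\in T_z(G/P_1)\colon (v,0)\in T_{(z,w)}M\text{ for all }w\in M_z\}.
$$
By analytic continuation, it suffices to test this condition on a nonempty open subset of $M_z$. The local flow of $Y_1$ therefore preserves $N$. For $\xi\in\fg$, the vector $(\xi(z),\xi(w))$ is tangent to $M$, so $\xi(z)\in N_z$ if and only if $\xi$ is tangent to $M_z$. Since the closure of $M_{x_1}$ is $A/P_2$, it follows that $N$ is the vertical bundle of $G/P_1\to G/Q_1$. Thus $Y_1$ projects to $G/Q_1$ and, likewise, $Y_2$ projects to $G/Q_2$. The projected pair is tangent to the image of $M$. Since $1\in A$, we have
\begin{equation}\label{e:QQ}
P_1P_2\subset Q_1Q_2\subset A.
\end{equation}
Replacing $P_j$ by $Q_j$ thus changes neither $A$ nor the $Q_j$, and it preserves both hypotheses in the last sentence of the lemma. We may therefore assume that $N=0$, and that the same holds with the two factors interchanged.

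Let $\mathfrak a$ be the space of all germs $Y_1$ that occur in pairs $(Y_1,Y_2)$ tangent to $M$; under the second hypothesis we admit only pairs with $Y_2$ global. This space is stable under brackets with $\fg$. We claim that it is finite dimensional. Under the second hypothesis this is clear, since $Y_2=0$ forces $Y_1$ to take values in $N=0$.

Assume that $P_1$ and $P_2$ generate $G$. Let $\rho=(\rho^1,\ldots,\rho^c)$ define $M$ near a point $(z,w)$. On $M$ we have $Y_1\cdot\rho_z=-Y_2\cdot\rho_w$. If $L$ is a composition of holomorphic vector fields on $M$ tangent to the fibers over $G/P_1$, then
\begin{equation}\label{e:reflect}
Y_1\cdot L\rho_z=-L(Y_2\cdot\rho_w).
\end{equation}
Since $N_z=0$, there is a $k$ such that the covectors $L\rho^\nu_z$, with $L$ of order at most $k$, span the cotangent space at $z$. By homogeneity, $k$ can be chosen independently of $(z,w)$. As $M\to G/P_1$ is a submersion, \eqref{e:reflect} shows that $Y_1$ vanishes to order $j$ at $z$ whenever $Y_2$ vanishes to order $j+k$ at $w$. After increasing $k$, the same holds with the factors interchanged.

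Choose $s$ with $(P_1P_2)^s=G$, and suppose that $Y_1$ vanishes to order $2sk+1$ at $x_1$. For $a_i\in P_1$ and $b_i\in P_2$ near the identity, consecutive members of the chain
$$
x_1,\quad a_1x_2,\quad a_1b_1x_1,\quad a_1b_1a_2x_2,\quad\ldots,\quad a_1b_1\cdots a_sb_sx_1
$$
form points of $M$. Hence $Y_1$ vanishes at the last member. Since the product mapping $(P_1\times P_2)^s\to G$ is dominant, these points fill a set with nonempty interior, and $Y_1=0$. This proves the claim.

The representation of $\fg$ on $\mathfrak a$ now integrates to $G$. Evaluation $e\colon\mathfrak a\to T_{x_1}(G/P_1)$ commutes with the Lie algebra of $P_1$, and hence with the connected group $P_1$. For $Y\in\mathfrak a$, the formula $\tilde Y(gx_1):=g\,e(g^{-1}Y)$ therefore defines a global vector field, which depends equivariantly on $Y$. The germs $Y-\tilde Y$ form a $\fg$-stable space, and they all vanish at $x_1$. They must all be zero, because $\fg$ spans the tangent space at $x_1$, so that a suitable bracket lowers the order of vanishing of any nonzero germ that vanishes there. Thus every $Y\in\mathfrak a$ is global.
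\end{proof}

A {\it face} of $D$ is a $G_0$-orbit that is a relatively open subset of $\partial D$. Since $\partial D$ is a finite union of locally closed orbits, the union of the faces is dense in $\partial D$.

\begin{lemma}\label{lem:faces} Let $D\subset Z$ be a flag domain with $\cO(D)=\bC$. To each face $O$ one can assign a set $I=I(O)\subset S$ with the following properties.
\smallskip

\noindent{\rm (i)} The simple factors met by $I$ are exactly those belonging to one noncompact irreducible factor of $D$.
\smallskip

\noindent{\rm (ii)} Every germ of a holomorphic vector field at a point of $O$ whose real flow preserves $O$ projects to $Z_I$.
\smallskip

\noindent{\rm (iii)} Either all these projections are global, or else $Z_I\setminus D_I$ is a totally real orbit, $\dim Z_I\geq2$, and $I$ is of the form $\{\alpha,\bar\alpha\}$ and contains at most one root of each simple factor.
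\smallskip

\noindent Moreover, if $J$ is the union of all the sets $I(O)$, then $D=\pi_J^{-1}(D_J)$.
\end{lemma}

\begin{proof} Let $p\in O$ have stabilizer $P$. We apply Lemma \ref{lem:fields} with $P_1=P$ and $P_2=\sigma P$, and define $I$ by $Z_I=G/Q_1$. Since $\sigma A=A^{-1}$, we have $Q_2=\sigma Q_1$. By {\bf (D)} and \eqref{e:QQ}, the orbits $O$ and $\pi_I(O)$ both have real codimension $\dim G-\dim A$. In particular, $\pi_I(O)$ is not open.

The orbit $O$ is a product of orbits, one in each irreducible factor. Exactly one of these is not open, since $O$ is open in $\partial D$. The simple factors belonging to the other irreducible factors are contained in $Q_1$, so $I$ does not meet them. Also, $G_0$ is not transitive on $Z_I$. Hence $I$ is nonempty, and if two simple factors belong to the irreducible factor in question, then $I$ meets both. This proves (i).

If the real flow of $Y$ preserves $O$, then $(Y,\bar Y)$ is tangent to $M$ along a maximally totally real submanifold, and hence everywhere near $(p,\bar p)$. Lemma \ref{lem:fields} gives (ii). It also gives the first alternative in (iii) if $P$ and $\sigma P$ generate $G$.

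Suppose that they generate $H\neq G$. Write $G/H=Z_K$ and $m:=\dim Z_K$. Since $\sigma H=H$, we have $\bar K=K$, and $\Sigma:=\pi_K(O)$ is the closed orbit in $Z_K$ and is totally real. If $m=1$, then $D$ has the disk as an irreducible factor, contrary to $\cO(D)=\bC$. Thus $O$ has codimension at least $m\geq2$. Choose a neighborhood $U$ of $p$ such that $U\cap\partial D=U\cap O$ and $U\setminus O$ is connected. Then $U\cap D=U\setminus O$. Since $D_K$ is disjoint from $\Sigma$, we obtain
$$
U\cap O=U\cap\pi_K^{-1}(\Sigma),\qquad \pi_K(U)\subset D_K\cup\Sigma.
$$
By the first relation, $O$ has codimension exactly $m$. Hence $\dim A=\dim H$, so $A=H$ and $I=K$. By {\bf (D)}, every orbit in $Z_K$ meets $\pi_K(U)$, so the second relation gives $Z_I\setminus D_I=\Sigma$.

Let $\alpha,\beta\in I$, not necessarily distinct, be roots of the same simple factor. The set
$$
E:=\{z\in Z_I\colon(\pi_{\{\alpha\}}z,\pi_{\{\beta\}}\bar z)\in Z_{\{\alpha,\beta\}}\}
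$$
is closed and $G_0$-invariant. The pairs $(z,\bar z)$ are Zariski dense in $Z_I\times Z_I$, so $E\neq Z_I$ by {\bf (B)}. Hence $E\subset\Sigma$. On the other hand, $E$ contains the fiber of $Z_I\to Z_{\{\alpha,\bar\beta\}}$ through any point of $\Sigma$. As $\Sigma$ is totally real, this fiber is a point, that is, $I=\{\alpha,\bar\beta\}$. The choice $\beta=\alpha$ gives $I=\{\alpha,\bar\alpha\}$. If $\alpha$ and $\bar\alpha$ are roots of the same simple factor, then the choice $\beta=\bar\alpha$ gives $I=\{\alpha\}$. This proves (iii).

Finally, no face has open image in $Z_J$, so no face meets the open set $\pi_J^{-1}(D_J)$. By density, neither does $\partial D$. Since $\pi_J^{-1}(D_J)$ is connected and contains $D$, it equals $D$.
\end{proof}

A totally real boundary has no local invariants, and we treat it by a global argument. The absence of ramification at real points in the proof below is an instance of a result of Kummer and Shamovich \cite{KS20} on real fibered morphisms.

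\begin{lemma}\label{lem:real} Let $D\subset Z$ and $D'\subset Z'$ be flag domains of dimension $m\geq2$ such that $\Sigma':=Z'\setminus D'$ is a totally real orbit. If a rational mapping $f\colon Z\dashrightarrow Z'$ restricts to a proper holomorphic surjection $D\to D'$, then $f$ is either an isomorphism or, up to isomorphisms, the mapping in Example $\ref{ex:double}$.
\end{lemma}

\begin{proof} Let $\Gamma\to Z$ be a resolution of the indeterminacies of $f$ that is an isomorphism over $D$, and let $q\colon\Gamma\to Z'$ be the induced mapping. Over a nonempty Zariski open subset of $Z'$, $q$ is an unramified covering. Since $\Sigma'$ has real codimension $m\geq2$, it follows that $q^{-1}(D')$ is connected. The subset $D$ is open in $q^{-1}(D')$, and it is closed by properness. Hence $q^{-1}(D')=D$. The fiber of $\Gamma$ over a point of $\Sigma:=Z\setminus D$ is thus a connected projective variety which $q$ sends into the totally real manifold $\Sigma'$, and therefore to a point. Consequently, $f$ is holomorphic on $Z$. It is finite by {\bf (C)}, and $f^{-1}(\Sigma')=\Sigma$. Every orbit in $\Sigma$ contains a point where $f$ is unramified, and so is totally real. By {\bf (D)}, $\Sigma$ is the closed orbit. In particular, it is connected.

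We show that $f$ is unramified at every $p\in\Sigma$. Choose coordinates vanishing at $p$ and $f(p)$ in which $\Sigma$ and $\Sigma'$ are $\bR^m$. If $df_p$ is not surjective, then its image omits some $v\in\bR^m$. Take an irreducible germ of a curve in $f^{-1}(\bC v)$ through $p$. It has an injective parametrization $\gamma(t)$ with $f(\gamma(t))=t^ev$, and $e\geq2$ by the choice of $v$. Now $\gamma$ is real on both lines $\bR$ and $\exp(i\pi/e)\bR$. It is therefore a power series in $t^e$, which contradicts injectivity.

Thus $\Sigma\to\Sigma'$ is a connected covering whose degree is the topological degree of $f$. If $\Sigma'$ is simply connected, then $f$ is an isomorphism. Suppose that it is not. The orbits of a minimal parabolic subgroup of $G_0'$ form a cell decomposition of $\Sigma'$ (see \cite{DKV83}), so one of them has dimension one. The complexification of this subgroup contains a Borel subgroup of $G'$. Hence, the Zariski closure of the cell is a Schubert curve, which is invariant under $z\mapsto\bar z$. In the embedding of $Z'$ given by the sum of the fundamental weights of the roots defining $Z'$, Schubert curves are lines. We thus find $z\in D'$ such that the line through $z$ and $\bar z$ lies in $Z'$. Since the $G'$-orbit of $(z,\bar z)$ is open in $Z'\times Z'$, the variety $Z'$ contains all its secant lines. So $Z'=\bCP^m$. An antiholomorphic involution of $\bCP^m$ with fixed points is conjugate to the usual one, so $\Sigma'=\bRP^m$, and $f$ has degree two.

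Let $\tau$ be the covering involution and $R\subset\bCP^m$ the branch locus, which is a smooth hypersurface of even degree. The vector fields $\xi+\tau_*\xi$, $\xi\in\fg$, descend to vector fields on $\bCP^m$ that are tangent to $R$ and span its tangent spaces. A smooth hypersurface of degree at least three is preserved by only finitely many projective transformations, so $R$ is a quadric. The mapping $f$ commutes with the conjugations, because it does so on $\Sigma$. Hence $R$ is defined over $\bR$. It has no real points, since $f$ is unramified along $\Sigma$. After a real linear change of coordinates, $R$ is given by $x_0^2+\ldots+x_m^2=0$, and $f$ is the mapping \eqref{e:double}.
\end{proof}

\section{Proofs of Proposition \ref{prop:main} and Theorems \ref{thm:main} and \ref{thm:self}}\label{s:proofs}

\begin{proof}[Proof of Proposition $\ref{prop:main}$] Embed $Z'$ equivariantly in $\bCP^N$. Write $f=[s]$, where $s=(s_0,\ldots,s_N)$ consists of sections of a line bundle $L$ on $Z$ without a common divisor. Their common zero set $B$ is the indeterminacy set of $f$. Its image $\pi(B)$ is an algebraic subset of $X$ disjoint from $W$. Let $k$ be the dimension of the fibers. The bundle $L$ is ample on the fibers over $W$, since $f$ is finite there. By {\bf (C)}, it is very ample on all fibers.

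Fix $x\in X$, and put $F:=\pi^{-1}(x)$ and $F':=(\pi')^{-1}(h(x))$. A local section of $G\to X$ identifies $\pi^{-1}(U)$ with $U\times F$, for a neighborhood $U$ of $x$, and it identifies $L$ with the pullback of $L|_F$. After shrinking $U$, there is also a holomorphic mapping $\gamma\colon U\to G'$ with $h(y)=\gamma(y)h(x)$. For $y\in U$, the vector $\gamma(y)^{-1}s(y,\cdot)$ takes values in the affine cone over $F'$. Since $\dim F'=k$, we can choose $k+1$ linear forms without a common zero on $F'$. Applying them to $\gamma(y)^{-1}s(y,\cdot)$ gives sections
$$
t_0(y),\ldots,t_k(y)\in H^0(F,L|_F),
$$
which depend holomorphically on $y$ and whose common zero set is exactly the part of $B$ over $y$. Now $k+1$ sections of $L|_F$ have a common zero if and only if the Chow form of $F$ vanishes on them. Hence $\pi(B)\cap U$ is the zero set of a single holomorphic function.

If $B$ is not empty, then $\pi(B)$ therefore contains an irreducible hypersurface $E$. Choose $g\in G$ with $gE\neq E$. The divisor $gE-E$ is that of a nonconstant rational function, and this function is holomorphic on $W$. This contradicts $\cO(W)=\bC$.
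\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$] By Lemma \ref{lem:rat}, $f$ is rational. It is given by sections of a line bundle on $Z$ that have no common zero in $D$. By {\bf (C)}, $f=\hat f\circ\pi_I$, where $\hat f$ is given by sections of an ample bundle on $Z_I$ with no common zero in $D_I$. The mapping $\hat f\colon D_I\to D'$ is proper and contracts no compact curve, so it is finite. Replacing $D$ by $D_I$, we may assume that $f$ is finite on $D$. Then $\dim Z=\dim Z'$. Also, $\cO(D')=\bC$, since $f$ is surjective. We write $Z'=Z'_{S'}$ and $Z'_i=Z'_{S'_i}$.

We say that a set $I\subset S'$ {\it descends} if
$$
\pi_I\circ f=f_I\circ\pi_{\tilde I}
$$
for some $\tilde I\subset S$ and some generically finite rational mapping $f_I\colon Z_{\tilde I}\dashrightarrow Z'_I$. We say that $I$ is {\it rigid} if, in addition, $f_I$ is an isomorphism. As in \cite{HM99}, we study $f$ through the vector fields $f_*\xi$, $\xi\in\fg$, defined by a local inverse of $f$.
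\smallskip

\noindent{\it Step 1: Criteria for descent and rigidity.} Suppose that, for one local inverse, all $f_*\xi$ project to $Z'_I$. Then $\fg$ preserves the singular foliation $\ker d(\pi_I\circ f)$ on an open set, and hence everywhere. This foliation is thus $G$-invariant, and $I$ descends by {\bf (A)}. If the projections are global, then they define an action of $G$ on $Z'_I$ for which $\pi_I\circ f$ is equivariant. The indeterminacy set of $\pi_I\circ f$ is then $G$-invariant, hence empty, and $I$ is rigid by {\bf (A)}. Conversely, if $I$ descends, then the $f_*\xi$ project to $Z'_I$ at generic points, and the projections are global if $I$ is rigid. If $I$ and $K$ are rigid, then $(\pi_I\circ f,\pi_K\circ f)$ is equivariant with image $Z'_{I\cup K}$, so $I\cup K$ is rigid. We shall also need the following statement.
\smallskip

\noindent$(*)$ {\it Let $I$ and $K$ descend. Assume that every simple factor met by $I$ has only one root in $I$ and is met by $K$. If $I\cap K=\emptyset$, or if $K$ is rigid, then $I$ is rigid.}
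\smallskip

To see this, apply Lemma \ref{lem:fields} to $P_1=P_I$ and $P_2=P_K$ in $G'$, so that $M=Z'_{I\cup K}$, and to the two projections of $f_*\xi$. By {\bf (B)}, the set $A=P_IP_K$ contains none of the simple factors met by $I$. In each of these factors $P_I$ is maximal, and $Q_1\subset A$. Hence $Q_1=P_I$. If $I\cap K=\emptyset$, then $P_I$ and $P_K$ generate $G'$, and if $K$ is rigid, then $Y_2$ is global. In either case the projection of $f_*\xi$ to $Z'_I$ is global, which proves $(*)$.
\smallskip

\noindent{\it Step 2: The faces of $D'$.} There are nonempty Zariski open sets $V\subset Z$ and $V'\subset Z'$ such that $f\colon V\to V'$ is a finite unramified covering and $V$ contains every point of $D$ that is mapped to $V'$. Let $O$ be a face of $D'$. By {\bf (D)}, there is a point $p'\in O\cap V'$. Lift a sequence in $D'\cap V'$ tending to $p'$ to a sequence in $D\cap V$. A subsequence converges to some $p\in V\cap\partial D$ with $f(p)=p'$.

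Choose neighborhoods $U$ and $U'$ of $p$ and $p'$ such that $f\colon U\to U'$ is biholomorphic, $U'\cap\partial D'=U'\cap O$, and each component of $U'\setminus O$ has $U'\cap O$ in its closure. By properness, $f(U\cap D)$ is open and closed in $U'\cap D'$. It is therefore a nonempty union of components of $U'\setminus O$, and
$$
f(U\cap\partial D)=U'\cap O.
$$
For $\xi\in\fg_0$, the real flow of $f_*\xi$ thus preserves $O$. Since $\fg_0$ spans $\fg$ over $\bC$, Lemma \ref{lem:faces} and Step 1 show that $I(O)$ descends, and that it is rigid unless the second alternative of Lemma \ref{lem:faces}(iii) holds.

Let $J_i$ be the union of those sets $I(O)$ that are contained in $S'_i$, and let $J:=J_1\cup\ldots\cup J_r$. By Lemma \ref{lem:faces}, $D'=\pi_J^{-1}(D'_J)$. Moreover, $J_i$ is empty if $D'_i$ is compact, and otherwise it meets every simple factor belonging to $D'_i$.

Suppose that $J_i$ is not rigid. Then some $I=I(O)\subset S'_i$ is not rigid, and so satisfies the second alternative. Let $K\subset S'_i$ be the set assigned to another face, and assume that $K\neq I$. Either $K$ is rigid, or it is also of the form $\{\beta,\bar\beta\}$ and hence disjoint from $I$. By $(*)$, $I$ is then rigid, a contradiction. Hence $J_i=I$. In summary, each $J_i$ descends, and either $J_i$ is rigid, or $Z'_{J_i}\setminus D'_{J_i}$ is a totally real orbit and $\dim Z'_{J_i}\geq2$.
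\smallskip

\noindent{\it Step 3: Splitting.} Let $I_1,\ldots,I_s$ descend, and assume that no two of them meet the same simple factor. Put $I:=\bigcup I_j$ and $\tilde I:=\bigcup\tilde I_j$. The dominant mapping $\pi_I\circ f$ to $Z'_I=\prod Z'_{I_j}$ factors through $Z_{\tilde I}\subset\prod Z_{\tilde I_j}$. Comparing dimensions, we obtain
\begin{equation}\label{e:split}
Z_{\tilde I}=\prod_j Z_{\tilde I_j},\qquad f_I=\prod_j f_{I_j}.
\end{equation}
We apply this to $J_1,\ldots,J_r$. Local sections of the submersion $D\to D_{\tilde J_i}$ show that $f_{J_i}$ maps $D_{\tilde J_i}$ holomorphically onto $D'_{J_i}$. Thus $\pi_J\circ f$ maps the connected open set $\pi_{\tilde J}^{-1}(\prod D_{\tilde J_i})$, which contains $D$, holomorphically to $D'_J=\prod D'_{J_i}$. Its restriction to $D$ is proper, because $D'=\pi_J^{-1}(D'_J)$. Hence $D$ is closed in this set, and
\begin{equation}\label{e:saturated}
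D=\pi_{\tilde J}^{-1}\Big(\prod_i D_{\tilde J_i}\Big)=\pi_{\tilde J}^{-1}(D_{\tilde J}).
\end{equation}
It follows that each $f_{J_i}\colon D_{\tilde J_i}\to D'_{J_i}$ is proper. By Step 2 and Lemma \ref{lem:real}, each $f_{J_i}$ is an isomorphism or the mapping \eqref{e:double}. In particular, $f_J$ is holomorphic on $Z_{\tilde J}$.
\smallskip

\noindent{\it Step 4: The fiber directions.} The fibers of $\pi_{\tilde J}$ and $\pi_J$ have the same dimension, and $\cO(D_{\tilde J})=\bC$. In view of \eqref{e:saturated}, Proposition \ref{prop:main} applies with $h=f_J$ and $W=D_{\tilde J}$. Thus $f$ is holomorphic on $Z$. By {\bf (C)}, $f$ is finite, and every $I\subset S'$ descends with $f_I$ finite and holomorphic. Applying \eqref{e:split} to $S'_1,\ldots,S'_r$, we obtain $f=f_1\times\ldots\times f_r$ with $f_i:=f_{S'_i}$.

If $\alpha$ and $\beta$ are distinct roots in $S'$ of the same simple factor, then $\{\alpha\}$ is rigid by $(*)$, applied with $K=\{\beta\}$. Consider first a compact factor $D'_i$. Only one simple factor belongs to it, since by {\bf (B)} a complex simple group is never transitive on a product of two of its flag manifolds. So $S'_i$ is rigid unless it consists of one root, which is case (a).

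Now let $D'_i$ be noncompact. Since $J_i$ meets every simple factor belonging to $D'_i$, each root in $S'_i\setminus J_i$ forms a rigid set. If $J_i$ is rigid, then so is $S'_i$, and $f_i$ is biholomorphic. Otherwise, $f_{J_i}$ is the mapping \eqref{e:double}. Then $Z'_{J_i}=\bCP^m$, so $J_i$ consists of one root and only one simple factor belongs to $D'_i$. As $J_i$ is not rigid, $S'_i$ contains no other root. This is case (b).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:self}$] The disk and $\bCP^k$ have finite surjective self-mappings of degree greater than one, so (i) implies (ii).

Assume (ii), and let $f\colon D\to D$ be proper and surjective. We first note that $f$ is finite. Otherwise, $f$ is constant on a compact connected analytic set $C$ of positive dimension. For $g\in G$ near the identity, $f(gC)$ lies in a coordinate ball and is therefore a point. The sets $gC$ cover an open set, so the Jacobian of $f$ vanishes identically. This contradicts surjectivity.

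By {\bf (E)}, $D$ is biholomorphic to $\Omega\times X$, where $\Omega$ is a bounded symmetric domain and $X$ is a flag domain with $\cO(X)=\bC$; either may be a point. We can therefore write
$$
f(w,x)=(\phi(w),\psi_w(x)).
$$
Each $\psi_w\colon X\to X$ is proper and finite, and hence surjective. For $K\subset\Omega$ compact and $x_0\in X$, the set $\phi^{-1}(K)$ is thus the projection of the compact set $f^{-1}(K\times\{x_0\})$. So $\phi$ is proper. By (ii), $\Omega$ has no disk factor, and a proper holomorphic self-mapping of such a bounded symmetric domain is an automorphism (\cite{Ale77}, \cite{HN84}, \cite{Seo18}).

It remains to show that each $\psi:=\psi_w$ is an automorphism. By Theorem \ref{thm:main}, $\psi$ extends to a finite self-mapping of the flag manifold $Z_S$ containing $X$. Let $T_1,\ldots,T_s$ be the partition of $S$ according to simple factors. By \eqref{e:split} and {\bf (B)}, the nonempty sets $\tilde T_1,\ldots,\tilde T_s$ cover $S$, and no two of them meet the same simple factor. They are therefore a permutation of the $T_j$. It suffices to prove that an iterate of $\psi$ is an automorphism, so we may assume that $\tilde T_j=T_j$ for all $j$.

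Each factor $\psi_i$ given by Theorem \ref{thm:main} is then a self-mapping of a flag manifold. Case (b) does not occur, since $Q^m$ is not isomorphic to $\bCP^m$ for $m\geq2$. In case (a), the factor is a flag manifold with $b_2=1$, and it is not a projective space by (ii). A surjective holomorphic self-mapping of such a manifold is an automorphism (\cite{PS89}, \cite{HM99}). Thus $\psi$ is an automorphism, and so is $f$.
\end{proof}

\end{document}
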